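# Distance statistics in planar maps with no short cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute exactly the distance-dependent two-point function of $d$-irreducible planar maps, for every $d$ and arbitrary face weights, bipartite or not. Maps of any prescribed girth are a special case. The result is a ratio of two determinants whose sizes depend only on $d$ and whose entries are explicit in terms of known generating functions. For quadrangulations with no multiple edges it reduces to a formula of Bouttier and Guitter. For irreducible quadrangulations it involves a $3\times3$ matrix, from which we deduce that, in the local limit, the mean number of vertices at distance $\ell$ from the root grows as $\ell^3/21$.

## 1. Introduction

### 1.1. The problem

Planar maps are the standard discrete model of a random surface. Their simplest metric observable is the two-point function, which counts maps with two marked points at a given graph distance. For maps constrained only through their face degrees, it is known exactly [1,2].

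Many classical families are defined instead by forbidding short cycles: loopless maps, simple maps, irreducible triangulations and quadrangulations. They all belong to the class of *$d$-irreducible* maps, in which no cycle is shorter than $d$ and every cycle of length $d$ bounds a face. These maps have been enumerated for all $d$ and all face degrees [3,4]. Convergence to the Brownian map is known for several families, including simple triangulations and quadrangulations [5] and irreducible quadrangulations [6].

Exact results on distances are scarcer. They exist for slices [4] and symmetric dissections [7]. For two arbitrary points on the sphere, the only case solved so far is, to our knowledge, that of quadrangulations with no multiple edges. It is due to Bouttier and Guitter [8], and was recently extended to quadrangulations with a weight per simple block [9].

The solution in [8] has the form $\hat g=1-1/\hat h$, where the inversion removes the 2-cycles separating the two points. A scalar inversion suffices because, in a bipartite map, the distances from the root to the two vertices of a 2-cycle always differ by one. Along a longer cycle they can form several patterns, and geodesics can cross the cycle at several competing places. The cases of irreducible quadrangulations and of simple $2p$-angulations were proposed as further problems in [8].

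Here we solve the problem for every $d$ and all face weights. We first count general maps with two marked faces, for a distance in which each corner of these faces carries a delay. The resulting series form a matrix, and we show that forbidding short cycles amounts to taking a Schur complement of it.

The plan is the following. Section 1.2 collects known results. Section 2 treats general maps with delays. Section 3 removes the short cycles and ends with the main result, Theorem 2. Section 4 applies it to simple bipartite maps and to irreducible quadrangulations, for which we also compute the local limit. Section 5 lists what remains open.

### 1.2. General and irreducible maps: reminders

Maps are planar and rooted at a corner. The face containing this corner is the root face, and the others are inner faces. A cycle is a simple closed path, and the girth is the least length of a cycle. Series are formal until Section 4.3.

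Let $F_m$ count maps with a root face of degree $m$, with a weight $x_i$ per inner face of degree $i$, and let $F_0=1$. As in [2], define a tridiagonal matrix $J$, indexed by $\ell\ge0$, by

$$J_{\ell,\ell+1}=1,\quad J_{\ell,\ell}=S_\ell,\quad J_{\ell,\ell-1}=R_\ell,\qquad F_m=(J^m)_{0,0},\tag{1.1}$$

and set $R_0=0$. The Hankel determinants $\mathcal H_\ell=\det(F_{i+j})_{0\le i,j\le\ell}$, with $\mathcal H_{-1}=1$, satisfy $\mathcal H_\ell/\mathcal H_{\ell-1}=R_1\cdots R_\ell$. For bounded face degrees, [2] gives $R_\ell$ and $S_\ell$ in closed form, through determinants whose size does not depend on $\ell$. For bipartite maps, $S_\ell=0$.

In a $d$-irreducible map, the weight of an inner face of degree $d$ is written $z$. Setting $z=0$ gives maps of girth larger than $d$. By [4], there are series $X_1,\dots,X_d$ in $z,x_{d+1},x_{d+2},\dots$ such that the substitution $x_i=X_i$ ($i\le d$) turns each $F_m$ with $m>d$ into its $d$-irreducible counterpart. They are determined by

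$$F_m=\mathrm{Cat}(m/2)+z\,\delta_{m,d}\qquad(1\le m\le d),\tag{1.2}$$

where the Catalan number vanishes for odd $m$.

## 2. General maps with two marked points and delays

### 2.1. Delayed distances

We attach delays to corners, a device borrowed from Miermont [10]. A *word* $\alpha$ of length $|\alpha|=n\ge1$ is a sequence of integers $(\alpha_a)_{a\in\mathbb Z/n}$ with minimum $0$ and $|\alpha_{a+1}-\alpha_a|\le1$.

Let $\alpha,\beta$ be words of lengths $n,k$. Consider maps with root degree $n$ and a marked corner in an inner face of degree $k$. This face receives no weight. Let $v_0,\dots,v_{n-1}$ be the vertices met from the root corner with the root face on the right. Let $v'_0,\dots,v'_{k-1}$ be those met from the marked corner with the marked face on the left. We set

$$\Lambda=\min_{a,c}\big(\alpha_a+\mathrm{dist}(v_a,v'_c)+\beta_c\big)\tag{2.1}$$

and denote by $K_{\alpha\beta}$ the generating function of these maps with an extra weight $t^\Lambda$. We also allow $\beta=\bullet$, meaning that the mark is a single vertex $v'_0$ with delay $0$.

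For the *tent* word $\alpha_a=\min(a,n-a)$, distances are simply measured from the root vertex, and likewise for $\beta$. More generally, any delay exceeding that of a neighbouring corner can be replaced by $\infty$ without changing $\Lambda$. Infinite delays are allowed in Section 2.2.

### 2.2. Cutting along minimal crossings

We cut maps along extremal geodesics, in the spirit of the slice decomposition of [2].

A *state* is a triple $s=(j,a,c)\in\mathbb N\times\mathbb Z/n\times\mathbb Z/k$ of finite *level* $\lambda(s)=j+\alpha_a+\beta_c$. A *panel* from $s$ to $s'=(j',a',c')$ is a map whose root contour is divided, starting at the root corner, into four possibly empty walks:

- a lower side of length $p\equiv a'-a \pmod n$;
- a right side of length $j'$;
- an upper side of length $q\equiv c'-c\pmod k$;
- a left side of length $j$.

With an extra weight $y_1^py_2^q$, panels are counted by

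$$A_{ss'}=\sum_{p\equiv a'-a}\ \sum_{q\equiv c'-c}F_{j+j'+p+q}\;y_1^py_2^q .\tag{2.2}$$

For $\beta=\bullet$ we drop the index $c$ and keep only $q=0$.

The $p+1$ positions along the lower side carry the delays $\alpha_a,\dots,\alpha_{a+p}$ from left to right. Those along the upper side carry $\beta_c,\dots,\beta_{c+q}$. In the root face, draw a lower pole and join it to each lower position by a *spoke* whose length is the delay. Draw an upper pole in the same way.

A *crossing* is a walk from the lower to the upper pole using exactly two spokes, and its *cost* is its total length. The left and right sides, with their spokes, are crossings of costs $\lambda(s)$ and $\lambda(s')$.

Crossings of minimal cost are simple paths. Two of them reach any common vertex at the same cost, so their continuations can be exchanged there. Hence there are a leftmost and a rightmost minimal crossing. The same holds among those starting to the right of a given step of the lower side.

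**Gluing lemma.** *Glue the right side of a panel to the left side of another one, assuming that these sides have the same state and are minimal in their panels. Then the seam is a minimal crossing. Any excursion of a minimal crossing away from the seam, completed along the glued sides, is a minimal crossing of one of the panels. The same holds if two disjoint sides of a single panel are glued together.*

*Proof.* In each panel, let $h(v)$ be the least cost of reaching $v$ from the lower pole. On a glued side, $h$ is the cost measured along that side, so $h$ is well defined after gluing. Along each edge or spoke of a crossing, $h$ increases by at most the length. Along the seam it increases by exactly the length. So the seam is minimal, and equality holds along every minimal crossing. It then holds along each completed excursion. ∎

Let $L$ count panels whose right side is the only minimal crossing, $U$ those whose left side is the only one, and $D$ those in which both sides are minimal. Cut a panel along its leftmost and rightmost minimal crossings. By the lemma, gluing is the inverse operation, so

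$$A=LDU .$$

The matrix $D$ is block diagonal, with one finite block $D_\ell$ for each level $\ell$. It reduces to the identity when all variables vanish.

Next, $L_{ss'}\neq0$ forces $\lambda(s')\le\lambda(s)$. If the levels are equal, the left side is minimal too. It then coincides with the right side, and the panel is a bare path. So $L$ is block lower unitriangular, and similarly $U$ is block upper unitriangular. Therefore

$$\tau_\ell:=\det\,(A_{ss'})_{\lambda(s),\lambda(s')\le\ell}=\prod_{i\le\ell}\det D_i,\qquad \tau_{-1}=1.\tag{2.3}$$

Now mark a step on the lower side of a panel counted by $D_\ell$. Cut along the leftmost minimal crossing that starts to the right of this step. By the lemma again,

$$y_1\partial_{y_1}D_\ell=E_\ell D_\ell,\qquad\text{hence}\qquad \mathrm{Tr}\,E_\ell=y_1\partial_{y_1}\log(\tau_\ell/\tau_{\ell-1}).$$

Here $E_\ell$ counts the panels of $D_\ell$ with a marked lower step, such that *the right side is the only minimal crossing starting to the right of the mark*.

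Let $\beta$ be a word, and take a panel contributing to $[y_1^ny_2^k]\,\mathrm{Tr}\,E_\ell$. Its left and right sides have the same state. They are also disjoint. Otherwise we could follow the right side up to a common vertex and then the left side. Since $k\geq 1$, this would be a second minimal crossing starting to the right of the mark.

Gluing the two sides therefore gives a planar map with two distinguished faces of degrees $n$ and $k$. We root them at the positions with indices $a=0$ and $c=0$. By the lemma, $\Lambda=\ell$.

Conversely, take a map with $\Lambda=\ell$ and mark one of the $n$ steps of its root contour. Move forward from this step to the first corner where a minimal crossing starts, and follow the leftmost minimal crossing from there. Cutting along it gives a panel of the above kind. Applied to a glued panel, this rule selects the seam, because the first excursion of any other outcome would complete into a forbidden crossing. Thus

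$$[y_1^ny_2^k]\,\mathrm{Tr}\,E_\ell=n\,[t^\ell]K_{\alpha\beta}.$$

For $\beta=\bullet$ the two sides must meet. By the same exchange, they coincide beyond their first common vertex $o$, so the panel ends with a dangling path. We erase this path, glue the sides below $o$, and mark $o$. Since the erased path may have any length, we obtain the pointed maps with $\Lambda\le\ell$. We have proved the following.

**Theorem 1.** *With $\tau_\ell$ defined by (2.2) and (2.3),*

$$K_{\alpha\beta}=\sum_{\ell\ge0}t^\ell\,[y_1^ny_2^k]\log\frac{\tau_\ell}{\tau_{\ell-1}},\qquad K_{\alpha\bullet}=(1-t)\sum_{\ell\ge0}t^\ell\,[y_1^n]\log\frac{\tau_\ell}{\tau_{\ell-1}}.\tag{2.4}$$

### 2.3. Explicit generating functions

The size of $\tau_\ell$ grows with $\ell$, but the coefficients in (2.4) have bounded complexity. For each $(a,c)$, pass from monomials to the monic orthogonal polynomials with moments $F_m$. This unitriangular change replaces $F_{j+j'+m}$ by $(J^m)_{jj'}R_1\cdots R_{j'}$. Expanding $\log\det=\mathrm{Tr}\log$ gives

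$$[t^\ell]\frac{K_{\alpha\beta}}{1-t}=\sum_{m=1}^{n+k}\frac{(-1)^{m-1}}m\sum\ \mathrm{Tr}\prod_{i=1}^m\Big(\Pi_{\ell-\alpha_{a_i}-\beta_{c_i}}\,J^{p_i+q_i}\Big).\tag{2.5}$$

Here $\Pi_h$ projects on the indices at most $h$. The inner sum runs over $(a_1,c_1)\in\mathbb Z/n\times\mathbb Z/k$ and over nonzero pairs $(p_i,q_i)\in\mathbb N^2$ with sum $(n,k)$. We have set $(a_{i+1},c_{i+1})=(a_i+p_i,c_i+q_i)$. The pointed case is expanded in the same way.

Each trace is a sum over closed walks of length $n+k$. Walks staying at heights at most $\ell-\max\alpha-\max\beta$ are unaffected by the projectors. Their common coefficient is

$$[y_1^ny_2^k]\log\big((1-y_1^n)^{-k}(1-y_2^k)^{-n}\big)=0.$$

So (2.5) is a polynomial in the $R_{\ell+i},S_{\ell+i}$ with $|i|\le n+k$, and it is the same polynomial for all large $\ell$.

For short words there is a more compact form. Treat the moments, including $F_0$, as independent variables, and let $\partial_m$ be the derivation $F_i\mapsto F_{i+m}$. These are the classical Toda flows. The above change of basis shows that

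$$\partial_m\log(\mathcal H_\ell/\mathcal H_{\ell-1})=(J^m)_{\ell\ell}.\tag{2.6}$$

Suppose that, after the replacement described in Section 2.1, the finite delays of $\alpha$ are $\nu$ zeros regularly spaced by $g=n/\nu$. Then $A$ is circulant in $a$. In each Fourier mode, $F_i$ is replaced by $\sum_mY^mF_{i+gm}$, where $Y=\omega y_1^g$ and $\omega^\nu=1$. This is the action of $\exp\sum_{m\ge1}Y^m\partial_{gm}/m$. Put

$$\mathcal D_\alpha=\nu\,[Y^\nu]\exp\sum_{m\ge1}Y^m\partial_{gm}/m .$$

For words of this type, (2.4) becomes

$$K_{\alpha\beta}=\sum_{\ell\geq0} t^\ell\,\mathcal D_\alpha\mathcal D_\beta\log\frac{\mathcal H_\ell}{\mathcal H_{\ell-1}},\qquad K_{\alpha\bullet}=(1-t)\sum_{\ell\geq0} t^\ell\,\mathcal D_\alpha\log\frac{\mathcal H_\ell}{\mathcal H_{\ell-1}}.\tag{2.7}$$

The tent of length $n$ gives $\partial_n$. The word $(0,0)$ gives $\partial_2+\partial_1^2$, and $(0,1,0,1)$ gives $\partial_4+\partial_2^2$.

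## 3. Removing the short cycles

### 3.1. Cores and fillings

This subsection adapts the substitution of [4, Sects. 3 and 9.1], with a proof included.

Fix $e\ge1$. A *chord* of a cycle is a path joining two distinct vertices of the cycle and having nothing else in common with it. Take an $e$-cycle such that the two maps obtained by keeping only one of its sides have girth $e$. If the ends of a chord are $i\le e/2$ steps apart along the cycle, the chord has length at least $e-i$. This is the no-shortcut lemma of [4].

Call a chord of length $e/2$ a *diameter*. Its ends are antipodal. A cycle with edges strictly on both sides of our $e$-cycle contains two chords. Hence:

- (i) the whole map has girth $e$;
- (ii) erasing one side does not change the distances between the remaining vertices;
- (iii) an $e$-cycle with edges strictly on both sides is the union of two diameters.

For even $e$, let $\theta_m$ be the map made of two vertices joined by $m$ disjoint paths of length $e/2$. Note that $\theta_3$ is $e$-irreducible.

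A *filling* is a map with girth $e$ and root degree $e$. Its root contour is a cycle, and the bare $e$-cycle is allowed. A *core* is an $e$-irreducible map with root degree $n\ge e$, with two amendments when $n=e$. We discard the trees and the bare cycle. If $e$ is even, we also add all rootings of $\theta_m$ for $m\ge4$, with the sign $(-1)^{m-1}$.

**Substitution lemma.** *Glue a filling into each inner face of degree $e$ of a core, rooting it at a corner chosen by any fixed rule. Counted with signs, this produces every map of girth at least $e$ and root degree $n$ exactly once, except that trees and the bare cycle are omitted when $n=e$. Distances between vertices of the core are unchanged.*

*Proof.* The claims on girth and distances follow from (i) and (ii), by filling one face at a time. Call a *neck* any $e$-cycle other than the root contour. Its *inside* is the side away from the root face. Call a map *split* if its root contour is an $e$-cycle with a diameter.

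In a split map, two distinct diameters share no inner vertex. Otherwise a portion of one would be too short a chord for an $e$-cycle formed by the other and half of the root contour. By planarity, all diameters have the same ends. Choosing $m-2\ge1$ of them amounts to writing the map as a filled $\theta_m$. By inclusion–exclusion, the cores $\theta_m$ with $m\ge3$ account for each split map exactly once.

Now take a map that is not split. Suppose two necks have overlapping insides and are not nested. By (iii) they form a $\theta_4$, whose outer cycle has length $e$, encloses both, and has a diameter. This outer cycle is therefore a neck. So the maximal necks have disjoint insides. Emptying them leaves an irreducible core other than $\theta_3$.

Conversely, fill an irreducible core other than $\theta_3$. We claim that every neck lies in the closure of a single filled face. This is clear for a neck made of edges of the core.

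Any other counterexample has an edge strictly inside a filled face $f$ and an edge strictly outside it. By (iii), it contains a diameter of the contour of $f$ running outside $f$. By (iii) again, this diameter either lies in the core or is a diameter inside another filled face. In both cases, its ends are joined in the core by three distinct paths of length $e/2$, which are disjoint by the girth condition. They form three $e$-cycles, all of which must bound faces. The core is then $\theta_3$, a contradiction.

The maximal necks are thus the contours of the filled faces, so the core is recovered. Finally, the filled map is not split. Indeed, the two necks formed by a diameter would cover all inner faces, forcing the core to be a bare cycle or $\theta_3$. ∎

### 3.2. Substitution for maps with two marked points

Let $Z_e(x_e,x_{e+1},\dots)$ count fillings. Its term linear in $x_e$ alone is $x_e$, so we can solve $Z_e=z\,\delta_{e,d}$ successively for $x_d,\dots,x_1$. The lemma shows that the solutions are the series $X_e$ of (1.2). *From now on, these weights are used.*

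Let $K^{[e]}$ be the restriction of $K$ to maps of girth at least $e$, so that $K^{[1]}=K$. Let $P_e$ contain one word of length $e$ from each rotation class.

Some trivial configurations must be set aside. For words $\alpha,\beta$ of length $e\le d$, define

$$M_{\alpha\beta}=\sum_{i\in\mathbb Z/e}t^{\min_a(\alpha_a+\beta_{a+i})},\qquad T_{\alpha\bullet}=\sum_{\substack{\text{pointed trees}\\ \text{of root degree }e}}t^\Lambda+z\,\delta_{e,d}\sum_at^{\alpha_a}.\tag{3.1}$$

The first is the contribution of the bare cycle. The second accounts for trees and for fillings pointed on their root contour. Let $T^{[e]}_{\alpha\beta}$ equal $M_{\alpha\beta}$ if $|\alpha|=|\beta|=e$, equal $T_{\alpha\bullet}$ if $|\alpha|=e$ and $\beta=\bullet$, and vanish otherwise.

Take $|\alpha|\ge e$ and a core with a distinguished inner face $f$ of degree $e$. Label each vertex $v$ by $\min_a(\alpha_a+\mathrm{dist}(v_a,v))$. Read from a suitable corner with $f$ on the left, the labels around $f$ are $\rho+m$, for a unique $\rho\in P_e$ and a unique integer $m\ge0$. We fix one such corner and root the filling of $f$ there.

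Let $N_{\alpha\rho}$ count these cores with their signs and with a weight $t^m$. The face $f$ has no weight, and the other inner faces of degree $e$ have weight $Z_e$.

Suppose the mark lies in the filling of $f$. Splitting a path at its last visit to the core gives $\Lambda=m+\Lambda'$, where $\Lambda'$ is computed in the filling with the word $\rho$. For $\beta=\bullet$ or $|\beta|\ge e$, the lemma therefore yields

$$(K^{[e]}-T^{[e]})_{\alpha\beta}=C_{\alpha\beta}+\sum_{\rho\in P_e}N_{\alpha\rho}\,(K^{[e]}-T^{[e]})_{\rho\beta}.\tag{3.2}$$

Here $C_{\alpha\beta}$ is the signed generating function of cores carrying the mark themselves. When $|\alpha|=e$, a marked vertex is required to avoid the root contour.

For $\sigma\in P_e$ we have $C_{\alpha\sigma}=\sum_\rho N_{\alpha\rho}M_{\rho\sigma}$, so (3.2) reads

$$(K^{[e]}-T^{[e]})_{\alpha\sigma}=\sum_{\rho\in P_e}N_{\alpha\rho}K^{[e]}_{\rho\sigma}.\tag{3.3}$$

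This determines $N$, because $K^{[e]}_{P_eP_e}$ is invertible over $\mathbb Q(t)[[z,x_{d+1},\dots]]$. Indeed, it reduces to $M_{P_eP_e}$ when the weights vanish, and $M$ is invertible by the following argument, familiar for meet matrices [11].

Suppose $\sum_\rho c_\rho(t)M_{\rho\sigma}=0$ for all $\sigma$, with polynomials $c_\rho$ not all zero. Replace each monomial $t^m$ in $c_\rho$ by the formal sum of the $e$ rotations of the sequence $\rho+m$. This gives a nonzero, finitely supported function $c$ on sequences, such that

$$\sum_\pi c(\pi)\,t^{\min_a(\pi_a+\sigma_a)}=0$$

whenever $\sigma$ is a word plus a constant. Choose $\omega$ maximal in the support of $c$ for the componentwise order, and take $\sigma=-\omega$. The coefficients of the nonnegative powers of $t$ then add up to $c(\omega)\ne0$, a contradiction.

Eliminating $N$ from (3.2) and (3.3), we get

$$C_{\alpha\beta}=(K^{[e]}-T^{[e]})_{\alpha\beta}-(K^{[e]}-T^{[e]})_{\alpha P_e}\big(K^{[e]}_{P_eP_e}\big)^{-1}(K^{[e]}-T^{[e]})_{P_e\beta}.\tag{3.4}$$

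### 3.3. Two-point function for $d$-irreducible maps

Let $|\alpha|\ge d$, and let $\beta=\bullet$ or $|\beta|\ge d$. Define $G_{\alpha\beta}$ as $K_{\alpha\beta}$, but for $d$-irreducible maps with weights $z,x_{d+1},\dots$. When $|\alpha|=d$, we omit trees, the bare cycle, and marked vertices on the root face. For tent words, $[t^\ell]G_{\alpha\beta}$ counts $d$-irreducible maps with a marked vertex or corner at distance $\ell$ from the root vertex.

If $|\alpha|=d$ is even, let $\Theta_{\alpha\beta}$ be the signed contribution of the maps $\theta_m$, $m\ge4$, marked and weighted in the same way. Otherwise let $\Theta_{\alpha\beta}=0$. This correction vanishes at $z=0$ and only affects distances at most $d/2$.

Put $P=P_1\cup\dots\cup P_d$. Extend (3.1) by setting $T_{\alpha\beta}=M_{\alpha\beta}$ when $|\alpha|=|\beta|=d$, and $T_{\alpha\beta}=0$ in all cases not yet defined.

Let $\mathcal K^{[e]}$ be the matrix of the $K^{[e]}$ whose rows are indexed by $P_e\cup\dots\cup P_d$ followed by $\alpha$, and whose columns are indexed by $P_e\cup\dots\cup P_d$ followed by $\beta$. We subtract $T$ from the entries in its last row or last column.

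For $e<d$ we have $Z_e=0$. Hence $C=K^{[e+1]}$ whenever both indices are longer than $e$, or the first is and the second is $\bullet$. Then (3.4) says that $\mathcal K^{[e+1]}$ is the Schur complement of the block $P_e$ in $\mathcal K^{[e]}$. For $e=d$, it says that the remaining Schur complement is $C_{\alpha\beta}=G_{\alpha\beta}+\Theta_{\alpha\beta}$. Thus

$$\det K_{PP}=\prod_{e=1}^d\det K^{[e]}_{P_eP_e}\neq0,\qquad \det\mathcal K^{[1]}=(G_{\alpha\beta}+\Theta_{\alpha\beta})\det K_{PP}.\tag{3.5}$$

This is our main result.

**Theorem 2.** *For every $d\ge1$ and arbitrary face weights, the two-point function of $d$-irreducible planar maps is*

$$G_{\alpha\beta}=\frac1{\det K_{PP}}\,\det\begin{pmatrix}K_{PP}&(K-T)_{P\beta}\\ (K-T)_{\alpha P}&(K-T)_{\alpha\beta}\end{pmatrix}-\Theta_{\alpha\beta},\tag{3.6}$$

*where $K$ is given by Theorem 1, or by (2.5), at the weights $x_i=X_i$ of (1.2).*

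Suppose that $d$ is even, that all odd weights vanish, and that $\alpha,\beta$ have only steps $\pm1$. Then all maps are bipartite and all labels vary by $\pm1$ along edges. The whole proof applies with *$P$ restricted to words with steps $\pm1$*.

In general $|P|=1,3,6,12$ for $d=1,2,3,4$. In the bipartite case $|P|=1,3,7$ for $d=2,4,6$.

## 4. Distance statistics in simple maps and irreducible quadrangulations

### 4.1. Maps with no multiple edges

Simple maps correspond to $d=2$ and $z=0$. Here $P=\{(0),(0,1),(0,0)\}$, and (2.7) applies with the operators $\partial_1$, $\partial_2$ and $\partial_2+\partial_1^2$. This covers simple triangulations in particular.

From now on, maps are bipartite. Write $\partial=\partial_2$ and $W_\ell=R_\ell(R_{\ell-1}+R_\ell+R_{\ell+1})$, with $W_0=0$. Then $(J^2)_{\ell\ell}=R_\ell+R_{\ell+1}$ and $(J^4)_{\ell\ell}=W_\ell+W_{\ell+1}$. By (2.6),

$$\partial R_\ell=R_\ell(R_{\ell+1}-R_{\ell-1}),\qquad \partial_4R_\ell=R_\ell(W_{\ell+1}-W_{\ell-1}).\tag{4.1}$$

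We use the series

$$\mathcal R_m=\sum_{\ell\ge1}t^{\ell-1}\,\partial^mR_\ell .$$

For $d=2$, the set $P$ reduces to $\alpha=(0,1)$. We have $K_{\alpha\alpha}=(1+t)\mathcal R_1$, $K_{\alpha\bullet}=(1-t^2)\mathcal R_0$ and $M_{\alpha\alpha}=T_{\alpha\bullet}=1+t$. Theorem 2 gives

$$G_{\alpha\alpha}=(1+t)\Big(1-\frac1{\mathcal R_1}\Big),\qquad G_{\alpha\bullet}=(1+t)\,\frac{(1-t)\mathcal R_0-1}{\mathcal R_1}.\tag{4.2}$$

Collapse the distinguished faces of degree 2 into edges. These series then count rooted simple bipartite maps with, respectively, another marked oriented edge or a marked vertex off the root edge.

For quadrangulations, they are the series $(1+t)\hat g$ and $t\hat e$ of [8]. The formulas of [8] thus hold for arbitrary even face degrees, and in particular for simple $2p$-angulations.

### 4.2. Irreducible quadrangulations

Take $d=4$ and $x_i=0$ for $i>4$. Let $\epsilon=z+O(z^2)$ solve $z=\epsilon(1-\epsilon)$, and set

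$$r=1+z,\qquad w=\frac{(1+\epsilon)^3}{\epsilon}.$$

By [4, Sect. 2.1], $X_4=1/w$. By [1], we have $R_\ell=1+X_2R_\ell+X_4W_\ell$ for $\ell\ge1$, with solution

$$R_\ell=(1+\epsilon)\frac{(1-\chi^\ell)(1-\chi^{\ell+3})}{(1-\chi^{\ell+1})(1-\chi^{\ell+2})},\qquad \chi+\frac1\chi=\frac1\epsilon .\tag{4.3}$$

Condition (1.2) gives $R_1=1$ and $R_2=r$. The recursion therefore reads

$$W_\ell=\kappa R_\ell-w\quad(\ell\ge1),\qquad \kappa=w+1+r.\tag{4.4}$$

The words of $P$ are $(0,1)$, $(0,1,2,1)$ and $(0,1,0,1)$, with operators $\partial$, $\partial_4$ and $\partial_4+\partial^2$. By row and column operations of determinant 1, we pass to $\partial$, $\nabla=\partial_4-\kappa\partial$ and $\partial^2$. By (4.1) and (4.4), $\nabla R_\ell$ takes the value $-w\,\delta_{\ell,1}$ at our weights.

By (2.7), the three rows of $K_{PP}/(1+t)$ are obtained by applying these operators to

$$\mathcal R_0,\qquad \sum_{\ell\geq1} t^{\ell-1}(W_\ell-\kappa R_\ell),\qquad \mathcal R_1=(1-t)\sum_{\ell\geq1} t^{\ell-1}R_\ell R_{\ell+1}.$$

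Let $\alpha$ be the tent of length 4. In the original basis, (3.1) gives

$$T_{P\bullet}=(1+t)\big(1,\ 1+r+rt,\ 1+2r\big)^{\mathsf T},\qquad T_{\alpha P}=(1+t)\big(0,\ 1+t,\ 2\big).$$

In the new basis, $K_{PP}$, $(K-T)_{P\bullet}$ and $T_{\alpha P}$ become $(1+t)$ times

$$\mathsf K=\begin{pmatrix}\mathcal R_1&-w&\mathcal R_2\\-w&w(w-1-rt)&-wr(1-t)\\\mathcal R_2&-wr(1-t)&\mathcal R_3\end{pmatrix},\quad \xi=\begin{pmatrix}(1-t)\mathcal R_0-1\\-rt\\(1-t)(\mathcal R_1-r)\end{pmatrix},\quad \mathsf v=(0,\,1+t,\,1-t).$$

Since $\alpha\in P$, the ratio in (3.6) equals $T_{\alpha P}K_{PP}^{-1}(K-T)_{P\bullet}$.

Let $I(z)$ count rooted irreducible quadrangulations with at least four faces, with a weight $z$ per inner face. Let $V_\ell(z)$ count them with a marked vertex off the root face, at distance $\ell$ from the root vertex.

The map $\theta_m$ has two rootings. Together they contribute $2z^{m-1}$ without a mark, and $(m-2)(t+t^2)z^{m-1}$ with a marked vertex. Sum these with signs over $m\ge3$. The substitution lemma and Theorem 2 then give

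$$I=z-\frac1w-\frac{2z^2}r,\qquad \sum_{\ell\ge1}V_\ell\,t^\ell=(1+t)\Big(\mathsf v\,\mathsf K^{-1}\xi-\frac{tz^2}{r^2}\Big).\tag{4.5}$$

With $u=wz$, the first two orders in $t$ are

$$V_1=\frac{z(u-r^2)}{u(u-r)}-\frac{z^2}{r^2},\qquad V_2=V_1+\frac{z(u+rz)(u-r^2)}{u(u-r)^2}-\frac zr+\frac{z^3}{r^2}.\tag{4.6}$$

We find $I=z^5+4z^7+\cdots$, $V_1=z^5+5z^7+\cdots$ and $V_2=2z^5+12z^7+\cdots$. These agree with direct counts on the cube and on the unique irreducible quadrangulation with eight faces.

As a check to all orders, the second formula in (4.5) evaluates at $t=1$ to $2\epsilon^2/(1+\epsilon)^4-2z^2/r^2=zI'-I$. This is as required, since a quadrangulation with $m$ inner faces has $m-1$ vertices off its root face.

### 4.3. Local limit laws for large irreducible quadrangulations

Set $z=(1-\eta^2)/4$. Then $\epsilon=(1-\eta)/2$ and

$$w=\tfrac{27}4+\tfrac94\eta^2+2\eta^3+\cdots .$$

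Neither $z$ nor $w$ has a term linear in $\eta$. The same then holds for $I$ and, by (4.4), for every $R_\ell$. Moreover $[\eta^3]I=32/729$, so $[z^m]I$ is of order $4^mm^{-5/2}$.

For series without a linear term, put $\dot f=[\eta^3]f/[\eta^3]I$. This operation obeys the Leibniz rule with the other factors evaluated at $\eta=0$. It satisfies $\dot z=0$ and $\dot w=w^2$.

We first control the inverse matrix at $z=1/4$. Let $\mathsf K'$ and $\xi'$ be $\mathsf K$ and $\xi$ with their third rows divided by $1-t$. With $a_\ell=R_\ell R_{\ell+1}$, we have

$$\mathcal R_{m+1}=(1-t)\sum_{\ell\ge1}t^{\ell-1}\partial^ma_\ell,\qquad R_\ell\big|_{z=1/4}=\frac{3\ell(\ell+3)}{2(\ell+1)(\ell+2)}.$$

For $m\ge1$, $\partial^ma_\ell$ is a sum of products, each containing a difference of nearby $R$'s, so it is $O(\ell^{-3})$. All entries of $\mathsf K'$ and $\xi'$ thus have absolutely summable coefficients in $t$. So does $1/\mathcal R_1$, because the coefficients of $\mathcal R_1$ are positive, start with $5/4$, and add up to $9/4$.

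By (3.3), $(1-N)K^{[4]}_{P_4P_4}=M_{P_4P_4}$, and $\det M_{P_4P_4}=2(1+t)^2(t-1)$. With (3.5), this gives

$$\det\mathsf K'\,\det(1-N)=-2\mathcal R_1.\tag{4.7}$$

At $z=1/4$, the coefficients of $N$ are absolutely summable, with sum at most $I'(1/4)+\sum_{m\ge3}2(m-1)4^{2-m}$. By analytic continuation and Abel's theorem, (4.7) holds at that point. Hence $\mathsf K'^{-1}$ exists there and has absolutely summable coefficients.

Each $V_\ell$ is a rational function of $\epsilon$. It has no pole for $|z|\le1/4$, since $[z^m]V_\ell\le m[z^m]I$. It has no term linear in $\eta$, since $\mathsf K'$ is invertible at $\eta=0$.

Singularity analysis [12, Ch. VI] now shows that the mean number of vertices at distance $\ell$ from the root vertex converges as the size grows. Its limit is

$$\langle V_\ell\rangle=[t^\ell](1+t)^2+\dot V_\ell ,$$

where the first term accounts for the root face. From (4.6),

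$$\langle V_1\rangle=\frac{219}{49},\qquad \langle V_2\rangle=\frac{3712}{343}.$$

For large $\ell$, put $\chi=e^{-2\phi}$, so that $\eta=2\phi^2+O(\phi^4)$. Then (4.3) reads

$$R_\ell=(1+\epsilon)\Big(1-\frac{\sinh\phi\,\sinh2\phi}{\sinh((\ell+1)\phi)\,\sinh((\ell+2)\phi)}\Big).$$

So $[\eta^3]R_\ell$ is a rational function of $\ell$, equivalent to $\ell^4/252$. That is, $\dot R_\ell\sim\gamma\ell^4$ with $\gamma=81/896$.

Consequently, the coefficients of $t^\ell$ in $\dot\xi'$ and $\dot{\mathsf K}'$ all have the form $b\ell^3+O(\ell^2)$. In the first two rows, $b$ vanishes except in $\dot\xi'_1$, where $b=4\gamma$, and in $\dot{\mathsf K}'_{11}$, where $b=12\gamma$. By dominated convergence, multiplying by a series $f$ with absolutely summable coefficients multiplies the leading coefficient $b$ by $f(1)$.

We apply this to the derivative of $\mathsf v\,\mathsf K'^{-1}\xi'$, which is

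$$\mathsf v\,\mathsf K'^{-1}\big(\dot\xi'-\dot{\mathsf K}'\,\mathsf K'^{-1}\xi'\big).$$

At $t=1$, the first two rows of $\mathsf K'$ are $(\frac94,-\frac{27}4,0)$ and $(-\frac{27}4,\frac{243}8,0)$. The first two entries of $\xi'$ are $\frac12$ and $-\frac54$. Hence

$$\mathsf v\,\mathsf K'^{-1}=\Big(\frac{16}{27},\frac{16}{81},0\Big),\qquad (\mathsf K'^{-1}\xi')_1=\frac8{27},$$

and the third row does not contribute. Including the factor $1+t$ of (4.5), we conclude that

$$\langle V_\ell\rangle\sim2\cdot\frac{16}{27}\Big(4-12\cdot\frac8{27}\Big)\gamma\,\ell^3=\frac{\ell^3}{21}.\tag{4.8}$$

## 5. Discussion and conclusion

Theorem 2 gives the exact two-point function under every girth or irreducibility constraint, with arbitrary face weights. Beyond the series $R_\ell$ and $S_\ell$ of general maps, it requires only a determinant indexed by the patterns of distances along a short cycle. The inversion found in [8] is the case of a single pattern.

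The constant in (4.8) is one third of the constant $1/7$ found in [8] for simple quadrangulations. This matches the fraction of the faces of a large simple quadrangulation carried by its largest irreducible component [13].

Several questions are not settled here. We have carried out the large-size analysis only for irreducible quadrangulations, and only in the local limit; their scaling limit is known by other means [6]. The number of patterns grows exponentially with $d$, and we do not know whether a smaller determinant exists in general. Finally, the three-point function, also mentioned in [8], would require an analogue of Theorem 1 for three marked faces.
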